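\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,stmaryrd}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem~A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fa}{\mathfrak{a}}
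\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\Sel}{\mathrm{Sel}_{\mathrm{bal}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the adjoint Euler system]{A short construction of the anticyclotomic Euler system for adjoint modular Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Castella and Rivero proved that a $\Lambda$-adic diagonal class extends to an anticyclotomic Euler system for the adjoint representation of an ordinary newform, twisted by a Hecke character. They deduced this from their Euler system for $\mathrm{GL}_2\times\mathrm{GL}_2$. We give a direct proof. The norm relation is read off from the two components of one modular correspondence, and the patching of CM Hecke modules by Ihara's lemma is replaced by inclusion--exclusion. The argument also removes their hypothesis that the Galois cohomology groups are torsion-free.
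\end{abstract}

\subjclass[2020]{11R23; 11F80, 11G18}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Alonso--Castella--Rivero \cite{ACR2}, the existence of an anticyclotomic Euler system of diagonal classes for twists of the adjoint of a modular Galois representation. We keep their bottom class, and we construct the other classes without appealing to any existing Euler system.

\subsection{The set-up}

Fix a newform $g\in S_l(N_g,\chi_g)$ with $l\geq 2$, an imaginary quadratic field $K$ of discriminant $-D_K$ and quadratic character $\varepsilon_K$, and an even integer $k\geq 2$. Let $\psi$ be a Hecke character of $K$ of conductor $\fc$, infinity type $(1-k,0)$ and central character $\varepsilon_K$. Thus $\psi((\alpha))=\alpha^{k-1}$ for $\alpha\equiv 1\bmod\fc$, and $\psi((d))=\varepsilon_K(d)d^{k-1}$ for integers $d$ prime to $N_\psi:=D_K\Nm\fc$. Put $N=\mathrm{lcm}(N_g,N_\psi)$.

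Let $p\nmid 2Nh_K$ be a prime, where $h_K$ is the class number, and fix an embedding $\Qb\hookrightarrow\Qb_p$. We suppose that $g$ is ordinary and that $(p)=\fp\bar\fp$ splits in $K$, the embedding inducing $\fp$. Let $E/\Q_p$ be a finite extension containing the coefficients of $g$ and the values of $\psi$, with ring of integers $\cO$ and maximal ideal $\mathfrak P$. The representation of $G_K$ that we study is
\[
V=\ad^0(V_g)(\psi_{\mathfrak P}^{-1})(1-k/2),
\]
with the lattice $T$ recalled in \S\ref{subsec:adjoint}. Frobenius elements are arithmetic throughout.

\subsection{The Euler system}

Let $K[m]$ be the maximal $p$-subextension of the ring class field of conductor $m$. Let $\cP$ be the set of primes $q\nmid Np$ that split in $K$, say $(q)=\fq\bar\fq$, and satisfy
\[
q\equiv 1\pmod p,\qquad \psi(\fq)\not\equiv 1\pmod{\mathfrak P}.
\]
The second condition is symmetric in $\fq$ and $\bar\fq$, because $\psi(\fq)\psi(\bar\fq)=q^{k-1}$. For each $q\in\cP$ we fix an arbitrary choice of $\fq$, and we set $P_\fq(V;X)=\det(1-\Fr_\fq^{-1}X\,|\,V^\vee(1))$. Let $\cS$ be the set of squarefree products of primes in $\cP$. Finally, let $\kappa_{\psi,\ad^0(g),1,\infty}$ be the diagonal class of \cite[\S3, \S5.1]{ACR2}, which we recall in Definition~\ref{def:z}.

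\begin{thmA}
There are classes $\kappa_m\in\Sel(K[mp^\infty],T)$, for $m\in\cS$, such that $\kappa_1=\kappa_{\psi,\ad^0(g),1,\infty}$ and
\[
\cores_{K[mq]/K[m]}(\kappa_{mq})=P_\fq(V;\Fr_\fq^{-1})\,\kappa_m
\]
for every prime $q$ with $mq\in\cS$.
\end{thmA}

This contains \cite[Thm.~A]{ACR2} in its precise form [\emph{op.\,cit.}, Thm.~5.4], which prescribes the bottom class and the local conditions. That theorem uses a subset $\cP'$ of $\cP$, and it assumes that all the groups $H^1(K[mp^s],T)$ are torsion-free.

The work in the original proof is done by the Euler system of \cite[Thm.~6.5]{ACR1}. Its construction starts from the patching theorem of Lei--Loeffler--Zerbes \cite[Cor.~5.2.6]{LLZ}, which rests on Ihara's lemma and on a freeness theorem of Wiles. The tame norm relations are then proved for classical weights, lowering the level by one factor of $q$ at a time, and the construction is carried out again in Hida families \cite[\S\S3--6]{ACR1}. Our proof is shorter for three reasons.

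\begin{enumerate}
\item The maps from the cohomology of modular curves to CM representations have to be compatible as the level varies, but they do not have to be surjective. Compatible maps exist by Wiles's theorem and inclusion--exclusion (Proposition~\ref{prop:lift}), so Ihara's lemma is not needed.
\item A cyclic $q^2$-isogeny is a chain of two $q$-isogenies that does not backtrack. Subtracting the backtracking chains from all chains gives the norm relation in one step, already in factored form (Proposition~\ref{prop:norm}).
\item Since $q\equiv 1\bmod p$, a $q$-isogeny can be divided by $\sqrt q$ on $p$-adic Tate modules. It then preserves the Weil pairing and every object built from it. We can therefore compute once, with $\Lambda$-adic coefficients, and no weight characters enter the computation.
\end{enumerate}

The other ingredients come from earlier work. The $\Lambda$-adic diagonal class is that of Bertolini--Seveso--Venerucci \cite{BSV}, and the use of asymmetric diagonals of level $m^2$ is due to \cite{ACR1}. The idea of finding class fields of $K$ inside CM Hecke modules, and the maps $\cN_q$ below, are from \cite{LLZ}. The last step (\S\ref{subsec:modified}) merges Rubin's device for changing Euler factors modulo $q-1$ \cite[\S9.6]{Rub} with the removal of an invertible factor, which \cite{ACR2} took from Loeffler--Zerbes \cite[Thm.~5.3.3]{LZ}. The local conditions at $p$ are checked by a density argument in the spirit of \cite[Cor.~8.2]{BSV}.

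Among later works, Castella--Do \cite{CD} treat triple products with two CM factors, again using the patching theorem. The uniform method of Cai--Fan--Lai \cite{CFL} for tame norm relations does not cover triple products, as its authors explain. Burungale--Sangiovanni Vincentelli \cite{BS} construct theta classes on modular curves from Ohta's theory. These are finer objects than the functionals of \S\ref{sec:CM}, whose normalization plays no role for us.

\subsection{Applications}

Since the bottom class is unchanged, the reciprocity law \cite[Thm.~B]{ACR2} is a statement about our $\kappa_1$. Theorem~A can thus replace [\emph{op.\,cit.}, Thm.~5.4] in the applications to the Bloch--Kato conjecture and the Iwasawa main conjecture [\emph{op.\,cit.}, Thms.~C and~D]. We do not revisit those deductions.

\subsection{Outline of the paper}

Sections~\ref{sec:Selmer} and~\ref{sec:diagonal} contain the definitions needed to state the theorem. The CM functionals are constructed in \S\ref{sec:CM} and the norm relations are proved in \S\ref{sec:ES}. Besides basic Hida theory, this uses only the two results quoted in Theorem~\ref{thm:input}. In \S\ref{sec:local} we check the local conditions, using purity and standard $p$-adic Hodge theory.

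\section{Galois representations and Selmer groups}\label{sec:Selmer}

\subsection{The adjoint representation}\label{subsec:adjoint}

Let $V_g$ be the two-dimensional $E$-representation of $G_\Q$ on which $\Fr_\ell$ has trace $a_\ell(g)$, and put $g^*=g\otimes\chi_g^{-1}$. Let $T_g\subset V_g$ and $T_{g^*}\subset V_{g^*}$ be the lattices given by the integral cohomology of modular curves; we only use that they are Galois stable. Let $T^0$ be the image of $T_g\otimes T_{g^*}(1-l)$ under the projection of $V_g\otimes V_{g^*}(1-l)\simeq\mathrm{End}(V_g)$ onto its trace-zero part $\ad^0(V_g)$. Then $V$ and $T$ are the twists of $\ad^0(V_g)$ and $T^0$ by the character $\Fr_\fl\mapsto\psi(\fl)\Nm\fl^{1-k/2}$ of $G_K$.

\subsection{Iwasawa cohomology}

For $m\in\cS$ put $\Gamma_m=\Gal(K[mp^\infty]/K)$, and write $[\fa]\in\Gamma_m$ for the Artin symbol. As $p\nmid h_K\cdot\#\cO_K^\times$, class field theory gives
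\begin{equation}\label{eq:product}
\Gamma_m=\Gamma_1\times\prod_{q\mid m}G_q,
\end{equation}
where $\Gamma_1\simeq\Z_p$ and $G_q$ is cyclic of order $n_q$, the $p$-part of $q-1$. It also gives a surjection $j:\Z_p^\times\to\Gamma_1$ with kernel $\mu_{p-1}$ such that $[(\alpha)]=j(\bar\alpha/\alpha)$ for all $\alpha\equiv 1\bmod m$ prime to $p$. Here $K$ is embedded in $K_\fp=\Q_p$.

Let $R_m=\cO\llbracket\Gamma_m\rrbracket$, a local ring. For $d\mid m$, \eqref{eq:product} gives both an inclusion $R_d\subset R_m$ and a projection $\pr_d:R_m\to R_d$. Let $\cR_m$ denote $R_m$ with $\Fr_\fl$ acting by $\psi(\fl)\Nm\fl^{1-k/2}[\fl]^{-1}$. Shapiro's lemma gives an identification of $R_m$-modules
\[
H_m:=\varprojlim_r H^1(K[mp^r],T)=H^1(K,T^0\otimes\cR_m),
\]
under which corestriction is induced by $\pr_d$. We put $\Lambda=R_1$ and define
\[
\eta:\Z_p^\times\to\Lambda^\times,\qquad \eta(u)=u^{k/2-1}j(u).
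\]
The map $[u]\mapsto\eta(u)^2$ identifies the weight algebra $\cO\llbracket 1+p\Z_p\rrbracket$ with $\Lambda$, and $\eta$ is then the character $\kappa_f^{1/2}$ of \cite[\S3]{ACR2}. For a character $w$ of $\Z_p^\times$, we write $(w)$ for the twist by its composite with the cyclotomic character.

\subsection{Selmer groups}

We give $\Q_p(1)$ Hodge--Tate weight $1$. Since $g$ is ordinary, $\ad^0(V_g)$ has a $G_{\Q_p}$-stable flag whose graded pieces have weights $l-1$, $0$, $1-l$, starting from the line. Let $V^-_\fp$ be the quotient of $V|_{G_{K_\fp}}$ by the plane of this flag, and $V^-_{\bar\fp}$ the quotient of $V|_{G_{K_{\bar\fp}}}$ by the line.

For $F/K$ finite, the \emph{balanced Selmer group} $\Sel(F,T)$ consists of the classes in $H^1(F,T)$ unramified outside $Np$ whose image in $H^1(F,V)$ is unramified outside $p$ and vanishes in $H^1(F_{v'},V_v^-)$ for all $v'\mid v\mid p$. We let $\Sel(K[mp^\infty],T)\subset H_m$ be the inverse limit of these groups over $F=K[mp^r]$.

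\section{Diagonal classes}\label{sec:diagonal}

\subsection{Modular curves and Hecke operators}

Let $n$ be a product of primes in $\cP$, with repetitions allowed. Let $Y(n)$ be the affine curve over $\Q$ classifying triples $y=(\cE,P,C)$, where $\cE$ is an elliptic curve, $P$ a point of order $N$, and $C$ a cyclic subgroup of order $pn$. Define $Y_\psi(n)$ likewise with $N_\psi$ in place of $N$; this subsection applies to both curves. They are fine moduli spaces, since the central character of $\psi$ forces $D_K^2\mid N_\psi$. An isogeny $y'\to y$ is an isogeny $\cE'\to\cE$ that carries $P'$ to $P$ and $C'$ onto $C$.

For $dn\mid n'$, let $\pi_d:Y(n')\to Y(n)$ be the finite \'etale map $\tau\mapsto d\tau$. It comes with the cyclic $d$-isogeny $\mathbb C/(\Z+\Z d\tau)\to\mathbb C/(\Z+\Z\tau)$. For $q\nmid n$, this identifies $Y(nq^i)$ with the space of cyclic $q^i$-isogenies between points of $Y(n)$, with source $\pi_{q^i}$ and target $\pi_1$.

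Let $\mathsf T'$ be the set of vectors in the $p$-adic Tate module of $\cE$ whose reduction generates $C[p]$, and $\mathsf T$ the set of those whose reduction lies outside $C[p]$. Let $w$ be a continuous character of $\Z_p^\times$ with values in $\Lambda$ or $\cO$; an integer $r$ stands for $u\mapsto u^r$. Write $\sA_w$ and $\sA'_w$ for the sheaves of continuous functions on $\mathsf T$ and $\mathsf T'$ that are homogeneous of weight $w$, and $\sD'_w$ for the sheaf of measures dual to $\sA'_w$. Let $\sL_r$ be the sheaf of symmetric tensors of degree $r$ in the Tate module, with coefficients in $\cO$. Cohomology and tensor products are formed modulo powers of the maximal ideal, followed by a passage to the limit (cf. \cite[\S4.2]{BSV}). Our curves being affine, geometric $H^1$ is right exact in the sheaf.

Suppose that $\lambda:\cE'\to\cE$ is an isogeny of degree $\equiv 1\bmod p$ carrying $C'[p]$ to $C[p]$. \emph{We identify the two Tate modules by}
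\[
\lambda^\circ=(\deg\lambda)^{-1/2}\lambda,
\]
taking the square root in $1+p\Z_p$. This rule is compatible with composition, it preserves $\mathsf T$, $\mathsf T'$ and the Weil pairing $\langle\,,\rangle$, and it sends multiplication by $q\in\cP$ to the identity. It defines $\pi_{d*}$ and $\pi_d^*$ on the cohomology of all the sheaves above. For $q\in\cP$ prime to $n$ we use $\pi_1,\pi_q:Y(nq)\to Y(n)$ and $\langle q\rangle:(\cE,P,C)\mapsto(\cE,qP,C)$ to define
\[
T_q=\pi_{1*}\pi_q^*,\qquad T_q^t=\pi_{q*}\pi_1^*,\qquad S_q=\langle q\rangle_*.
\]
As a correspondence, $T_q$ sends $y$ to the sum of the targets of the $q$-isogenies leaving $y$, and $T_q^t$ sends $y$ to the sum of the sources of those arriving at $y$. Passing to dual isogenies gives $T_q=S_qT_q^t$. The usual dual Hecke operator $T_q'$ is defined like $T_q$, with $\lambda$ in place of $\lambda^\circ$. Hence
\begin{equation}\label{eq:normalization}
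T_q=q^{1-l/2}\,T_q'\ \text{ for }\sL_{l-2},\qquad T_q=\eta(q)^{-1}T_q'\ \text{ for }\sD'_{\eta^2}.
\end{equation}

\subsection{The class of Bertolini--Seveso--Venerucci}

We recall the construction of \cite[\S8.1]{BSV}, with the last two weights equal to $l$ as in \cite[\S3]{ACR2}. On $\mathsf T'\times\mathsf T\times\mathsf T$ put
\begin{equation}\label{eq:Det}
\Det(e_1,e_2,e_3)=\eta\left(\frac{\langle e_1,e_2\rangle\langle e_1,e_3\rangle}{\langle e_2,e_3\rangle}\right)\langle e_2,e_3\rangle^{l-2}
\end{equation}
if $e_2,e_3$ form a basis, and $\Det=0$ otherwise. Consider the sheaf $\sV=\sA'_{\eta^2}(\eta)\boxtimes\sA_{l-2}\boxtimes\sA_{l-2}(l)$ on $Y(n)^3$. Then $\Det$ is a section of $\sV(-2)$ over the diagonal, and it is preserved by every $\lambda^\circ$. Its Gysin image is a class
\[
\Delta_n\in H^4(Y(n)^3,\sV).
\]
Write $\bar Y(n)=Y(n)_{\Qb}$. Since $H^4(\bar Y(n)^3,\sV)=0$, the Hochschild--Serre spectral sequence and the K\"unneth formula give a map
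\begin{equation}\label{eq:HS}
H^4(Y(n)^3,\sV)\longrightarrow H^1\bigl(\Q,A_1(n)\otimes A_2(n)\otimes A_3(n)\bigr),
\end{equation}
where $A_1(n)=H^1(\bar Y(n),\sA'_{\eta^2}(\eta))(1)$, $A_3(n)=H^1(\bar Y(n),\sA_{l-2})$ and $A_2(n)=A_3(n)(l-1)$.

Three standard maps lead from these groups to Hida theory. The Atkin--Lehner map $w_p$, induced by $\cE\to\cE/C[p]$, goes from the cohomology of $\sA'_w$ to that of $\sA_w$. Integrating $e^{\otimes(l-2)}$ gives $\mathrm{sp}:\sD'_{l-2}\to\sL_{l-2}$. Integrating $w(\langle e,\cdot\,\rangle)$ gives a morphism $\sD'_w\to\sA_w(w)$, which induces an isomorphism on ordinary cohomology; its inverse is denoted by $\mathtt s$. (This control theorem holds for every $n$: modulo the maximal ideal the morphism has rank one, and the Hecke operator at $p$ is topologically nilpotent on the cohomology of its kernel and cokernel.) Put
\[
M(n)=H^1(Y_\psi(n)_{\Qb},\sD'_{\eta^2}(1))^{\ord}.
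\]

We also fix \emph{test data}. The first is a $\Lambda$-linear combination $\varpi_\psi$ of the pushforwards along the maps $Y(n)\to Y_\psi(n)$, $\tau\mapsto d\tau$, for $d\mid N/N_\psi$, with coefficients independent of $n$. The others are $\cO[G_\Q]$-linear maps $\varpi_h:H^1(\bar Y(1),\sL_{l-2}(1))^{\ord}\to T_h$, for $h\in\{g,g^*\}$, under which $T'_q$ and $S_q$ become $a_q(h)$ and $\chi_h(q)$ for all $q\in\cP$. The test vectors of \cite[\S3]{ACR2} give one such choice; we absorb into $\varpi_\psi$ the unit $a_p(\mathbf f)^{-1}$ that appears there. With $e_\ord$ the ordinary projector, set
\begin{align*}
\sigma_1&=\varpi_\psi\circ\mathtt s\circ e_\ord\circ w_p:A_1(n)\to M(n)(\eta^{-1}),\\
\sigma_2&=\varpi_g\circ\mathrm{sp}\circ\mathtt s\circ e_\ord:A_2(1)\to T_g,\\
\sigma_3&=\varpi_{g^*}\circ\mathrm{sp}\circ\mathtt s\circ e_\ord:A_3(1)\to T_{g^*}(1-l).
\end{align*}
These maps are linear and $G_\Q$-equivariant. The only other thing we need to know about them is the following.

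\begin{lemma}\label{lem:formal}
The map $\sigma_1$ commutes with the operators $\pi_{d*}$, $T_q$ and $S_q$. For $q\in\cP$ and $b=q^{1-l/2}a_q(g)$, we have
\[
\sigma_2T_q=b\,\sigma_2,\qquad \sigma_2S_q=\chi_g(q)\sigma_2,\qquad
\sigma_3T_q^t=b\,\sigma_3,\qquad \sigma_3S_q^{-1}=\chi_g(q)\sigma_3.
\]
\end{lemma}

\begin{proof}
The morphisms of sheaves defining $\mathtt s$ and $\mathrm{sp}$ commute with every $\lambda^\circ$. The maps $w_p$, $e_\ord$ and $\varpi_\psi$ come from correspondences at primes dividing $Np$, which commute with those at primes in $\cP$. It remains to use \eqref{eq:normalization} and the equalities $a_q(g^*)=\chi_g(q)^{-1}a_q(g)$ and $\chi_{g^*}=\chi_g^{-1}$.
\end{proof}

\section{CM Hida families}\label{sec:CM}

\subsection{Theta functionals}

Let $m\in\cS$. The group $G_K$ acts on $\cR_m(\eta)$ by the character given on ideals prime to $\fc mp$ by
\[
\Psi_m(\fa)=\psi(\fa)[\fa]^{-1}j(\Nm\fa).
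\]
For $\alpha\equiv 1\bmod\fc m$ we find $\Psi_m((\alpha))=\alpha\,\eta(\alpha)^2$. Thus $\Psi_m$ is unramified at $\bar\fp$, and extends to the ideals prime to $\fc m\fp$. For integers $d$ prime to $N_\psi mp$ we find $\Psi_m((d))=\varepsilon_K(d)\,d\,\eta(d)^2$. Consider the formal series
\[
\Theta_m=\sum_{(\fa,\fc m\fp)=1}\Psi_m(\fa)\,\mathbf q^{\Nm\fa}\in R_m\llbracket\mathbf q\rrbracket.
\]
If $\xi$ is a character of $\Gamma_m$ with $\xi(j(u))=u^s$ on $1+p\Z_p$ for an integer $s\geq 0$, then $\xi(\Theta_m)$ is a cuspidal eigenform of weight $k+2s$ and level $N_\psi m^2p$ \cite[Thm.~4.8.2]{Miy}. It is ordinary, since its $p$-th coefficient is $\xi(\Psi_m(\bar\fp))$. These $\xi$ separate the elements of $R_m$, so $\Theta_m$ is an ordinary family of eigenforms of tame level $N_\psi m^2$. Put
\[
\mathbb H_m=\varprojlim_rH^1(Y_1(N_\psi m^2p^r)_{\Qb},\Z_p(1))^{\ord},
\]
and let $\mathbb T_m$ be Hida's Hecke algebra acting on it, generated by the dual diamond operators and the $T'_\ell$ for all primes $\ell$. We obtain a homomorphism $\phi_m:\mathbb T_m\to R_m$ sending $T'_\ell$ to the $\ell$-th coefficient of $\Theta_m$. It is trivial on the tame diamond operators and equals $\eta^2$ on those at $p$. Note that $\phi_m(T'_q)=0$ for $q\mid m$.

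By Shapiro's lemma and right exactness, $M(m^2)$ is the largest quotient of $\mathbb H_m\hat\otimes\Lambda$ on which the diamond operators act through $\phi_m$. In particular $\mathbb T_m$ acts on it.

\begin{definition}
Let $d\mid m$. A \emph{theta functional} is a $\Lambda[G_K]$-linear map $\nu:M(m^2)(\eta^{-1})\to\cR_d$ such that $\nu\circ h=\pr_d(\phi_m(h))\,\nu$ for all $h\in\mathbb T_m$.
\end{definition}

We use two classical results.

\begin{theorem}\label{thm:input}\hfill
\begin{enumerate}
\item {\rm(Wiles)} Let $\mathfrak m$ be a maximal ideal of $\mathbb T_m$ whose residual representation is absolutely irreducible and has two distinct constituents on $G_{\Q_p}$. Then $(\mathbb H_m)_{\mathfrak m}$ is free of rank two over $(\mathbb T_m)_{\mathfrak m}$, and $\Fr_\ell$ has trace $T'_\ell$ on it for $\ell\nmid N_\psi mp$.
\item {\rm(Carayol)} Two representations of a group on free modules of rank two over a complete Noetherian local ring are isomorphic if they have the same trace and one of them is residually absolutely irreducible.
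\end{enumerate}
\end{theorem}

Part (1) is \cite[Thm.~2.1]{Wil} and its corollaries, combined with Hida's control theorem; see also \cite{EPW} and \cite[\S4]{LLZ}. Part (2) is \cite[Thm.~1]{Car94}.

\begin{lemma}\label{lem:generator}
There is a theta functional $\epsilon_m:M(m^2)(\eta^{-1})\to\cR_m$ such that, for each $d\mid m$, every theta functional $M(m^2)(\eta^{-1})\to\cR_d$ equals $c\cdot\pr_d\circ\,\epsilon_m$ for a unique $c\in R_d$.
\end{lemma}

\begin{proof}
Theta functionals are the same as $R_m[G_K]$-linear maps from $L=\mathbb H_m\otimes_{\mathbb T_m,\phi_m}R_m$ to $\cR_d(\eta)$. The reduction of $\Psi_m$ is unramified at $\bar\fp$. On inertia at $\fp$ it is the $(k-1)$-th power of the mod $p$ cyclotomic character, which is nontrivial because $k-1$ is odd. So $\mathrm{Ind}_K^\Q\Psi_m$ satisfies the residual hypotheses of Theorem~\ref{thm:input}. By that theorem and Chebotarev, $L\simeq\mathrm{Ind}_K^\Q\Psi_m$. Thus $L|_{G_K}$ is the direct sum of $\cR_m(\eta)$ and its conjugate. The conjugate has no nonzero map to $\cR_d(\eta)$, as the residual characters differ. We take for $\epsilon_m$ the projection to the first summand.
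\end{proof}

\subsection{Changing the level}

For $mq\in\cS$ define
\[
\cN_q=\pi_{1*}-q^{-1}T_q\,\pi_{q*}+q^{-1}S_q\,\pi_{q^2*}:M(m^2q^2)\longrightarrow M(m^2).
\]
These maps commute with each other, with the diamond operators, and with $T'_\ell$ for $\ell\neq q$. We write $\cN_d=\prod_{q\mid d}\cN_q$. We claim that
\begin{equation}\label{eq:depletion}
\cN_q\circ T'_q=0.
\end{equation}
Indeed, a point of $Y_\psi(m^2q^2)$ is a chain $y_2\to y_1\to y_0$ of $q$-isogenies with cyclic composite, and $\pi_{q^i}$ sends it to $y_i$. At this level $U=\eta(q)^{-1}T'_q$ sends such a chain to the sum of the $q$ chains $y_1\to y_0\to y_{-1}$ with cyclic composite. The one excluded target $y_{-1}$ is $\langle q\rangle y_1$. Hence
\[
\pi_{1*}U=T_q\pi_{1*}-S_q\pi_{q*},\qquad \pi_{q*}U=q\,\pi_{1*},\qquad \pi_{q^2*}U=q\,\pi_{q*},
\]
which gives \eqref{eq:depletion}.

\begin{proposition}\label{prop:lift}
Any theta functional $\nu_1:M(1)(\eta^{-1})\to\cR_1$ extends to a family of theta functionals $\nu_m:M(m^2)(\eta^{-1})\to\cR_m$, $m\in\cS$, such that $\pr_m\circ\,\nu_{mq}=\nu_m\circ\cN_q$ whenever $mq\in\cS$.
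\end{proposition}

\begin{proof}
Let $m>1$, and suppose that $\nu_d$ has been constructed for every proper divisor $d$ of $m$. The map $\nu_d\circ\cN_{m/d}$ is a theta functional: for $\ell\nmid m/d$ we have $\pr_d(\phi_m(T'_\ell))=\phi_d(T'_\ell)$, and for $\ell\mid m/d$ we use \eqref{eq:depletion}. By Lemma~\ref{lem:generator},
\[
\nu_d\circ\cN_{m/d}=c_d\cdot\pr_d\circ\,\epsilon_m
\]
for a unique $c_d\in R_d$. Uniqueness and the induction hypothesis give $\pr_e(c_d)=c_e$ for $e\mid d$. Using the inclusions $R_d\subset R_m$ and the M\"obius function $\mu$, put
\[
c=-\sum_{d\mid m,\ d\neq m}\mu(m/d)\,c_d.
\]
For a prime $q\mid m$, apply $\pr_{m/q}$. The terms indexed by $d$ and $dq$ cancel for each proper divisor $d$ of $m/q$, leaving $\pr_{m/q}(c)=c_{m/q}$. So we may take $\nu_m=c\,\epsilon_m$.
\end{proof}

\begin{remark}
We neither prove nor use that $c$ is a unit. That would require $\cN_q$ to be surjective on the CM quotients, which is what Ihara's lemma provides in \cite{LLZ}.
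\end{remark}

\section{The Euler system}\label{sec:ES}

\subsection{The norm relation}

Fix $\nu_1=\epsilon_1$ and a family $(\nu_m)$ as in Proposition~\ref{prop:lift}.

\begin{definition}\label{def:z}
For $m\in\cS$, let $\AJ_m:H^4(Y(m^2)^3,\sV)\to H_m$ be the composite of \eqref{eq:HS}, restriction to $G_K$, the map
\[
\nu_m\sigma_1\otimes\sigma_2\pi_{1*}\otimes\sigma_3\pi_{m^2*},
\]
and the projection $T_g\otimes T_{g^*}(1-l)\to T^0$. Put
\[
z_m=\AJ_m(\Delta_{m^2}),\qquad \kappa_{\psi,\ad^0(g),1,\infty}=z_1.
\]
\end{definition}

For $m=1$, the series $\mathbf f=\Theta_1$ is the CM Hida family of $\psi$, and restriction to $G_K$ followed by $\epsilon_1$ is Shapiro's isomorphism. So $z_1$ is the $\ad^0$-component of the class $\kappa^{(3)}(\mathbf f,g,g^*)$ of \cite[\S3]{ACR2}, viewed in Iwasawa cohomology as in [\emph{op.\,cit.}, \S5.1]. Our arguments apply to every choice of $\epsilon_1$ and of test data.

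For $q\in\cP$ fix a Frobenius element $\Fr_\fq\in G_K$. In the ring $R_\infty=\varprojlim_mR_m$, which acts on every $H_m$, put
\[
x=\psi(\fq)q^{-k/2}\Fr_\fq^{-1},\qquad a=qx+x^{-1},\qquad t=\chi_g(q)^{-1}q^{2-l}a_q(g)^2.
\]
If $q\nmid m$, then $[\fq][\bar\fq]=1$ in $\Gamma_m$, and so $\eta(q)^{-1}(\Psi_m(\fq)+\Psi_m(\bar\fq))=a$ in $R_m$. By \eqref{eq:normalization},
\begin{equation}\label{eq:eigen}
\nu_mS_q=\nu_m,\qquad \nu_mT_q=\nu_mT_q^t=a\,\nu_m.
\end{equation}

\begin{proposition}\label{prop:norm}
If $mq\in\cS$, then $\cores(z_{mq})=Q_q\,z_m$, where
\[
Q_q=\chi_g(q)\,q^{-1}\,(q+1-a)\,(t-q-1-a).
\]
\end{proposition}

\begin{proof}
Put $X=Y(m^2)$ and $\Delta=\Delta_{m^2}$. Let $W=Y(m^2q)\times_XY(m^2q)$ be the curve of all chains
\[
y_2\longrightarrow y_1\longrightarrow y_0
\]
of two $q$-isogenies between points of $X$. The kernel of the composite is either cyclic or the whole $q$-torsion. Accordingly,
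\[
W=Z\sqcup B,
\]
where $Z=Y(m^2q^2)$. On $B$ we have $y_0=\langle q\rangle y_2$, the composite is multiplication by $q$, and the chain is determined by $y_1\to y_0$. Thus $B$ has degree $q+1$ over $X$.

The maps $\lambda^\circ$ identify the three Tate modules along a chain, compatibly with $\Det$. For $D\in\{W,Z,B\}$ and $i\in\{0,1,2\}$, let $[D]_i\in H^4(X^3,\sV)$ be the pushforward of $\Det$ along $(y_i,y_0,y_2):D\to X^3$. Then
\[
(\pi_{q^i}\times\pi_1\times\pi_{q^2})_*\Delta_{m^2q^2}=[Z]_i=[W]_i-[B]_i.
\]
Proposition~\ref{prop:lift}, Lemma~\ref{lem:formal} and \eqref{eq:eigen} therefore give
\begin{equation}\label{eq:three}
\cores(z_{mq})=\AJ_m[Z]_0-q^{-1}a\,\AJ_m[Z]_1+q^{-1}\AJ_m[Z]_2.
\end{equation}

Gysin maps commute with \'etale base change, so a Hecke operator acts on $\Delta$ by applying its correspondence to one coordinate of the diagonal. A chain in $W$ is obtained from $y_i$ by choosing the successive sources and targets freely. This gives the first row of the table below, and the description of $B$ gives the second.
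\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
 & i=0 & i=1 & i=2\\ \hline
{[W]_i} & (1,1,(T_q^t)^2)\Delta & (1,T_q,T_q^t)\Delta & (1,T_q^2,1)\Delta\\
{[B]_i} & (q+1)(1,1,S_q^{-1})\Delta & (T_q^t,1,S_q^{-1})\Delta & (q+1)(1,S_q,1)\Delta
\end{array}
\]
Now apply $\AJ_m$, using Lemma~\ref{lem:formal} and \eqref{eq:eigen}; the operators at $q$ commute with $\pi_{1*}$ and $\pi_{m^2*}$ because $q\nmid m$. Every entry of the first row becomes $b^2z_m=\chi_g(q)\,t\,z_m$. The entries of the second row become $\chi_g(q)z_m$ times $q+1$, $a$ and $q+1$. So \eqref{eq:three} equals
\[
\chi_g(q)\,q^{-1}\bigl((q+1)(t-q-1)-a(t-a)\bigr)z_m=Q_q\,z_m.\qedhere
\]
\end{proof}

\subsection{Modified classes}\label{subsec:modified}

\begin{proof}[Proof of Theorem~A]
Write $P_q=P_\fq(V;\Fr_\fq^{-1})\in R_\infty$. The eigenvalues of $\Fr_\fq$ on $\ad^0(V_g)$ are $1,\gamma,\gamma^{-1}$, with $\gamma+\gamma^{-1}+2=t/q$. Hence
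\[
P_q=(1-x)\bigl((1+x)^2-tx/q\bigr).
\]
Modulo $q-1$ we have
\[
q+1-a\equiv-x^{-1}(1-x)^2,\qquad t-q-1-a\equiv-x^{-1}\bigl((1+x)^2-tx\bigr),
\]
so $Q_q\equiv\chi_g(q)x^{-2}(1-x)P_q$. The element $1-x$ is a unit, since its image in the residue field of each $R_m$ is $1-\psi(\fq)\neq 0$. As $n_q$ divides $q-1$, we can write
\[
P_q=u_qQ_q+n_qv_q,\qquad u_q,v_q\in R_\infty.
\]
Extend $u_q$ and $v_q$ multiplicatively to $\cS$, let $\res_d^m:H_d\to H_m$ be the restriction map, and set
\[
\kappa_m=\sum_{d\mid m}u_d\,v_{m/d}\,\res_d^m(z_d).
\]
Then $\kappa_1=z_1$. Let $mq\in\cS$ and $d\mid m$. By \eqref{eq:product} and Proposition~\ref{prop:norm}, the corestriction $H_{mq}\to H_m$ sends $\res_{dq}^{mq}(z_{dq})$ to $Q_q\res_d^m(z_d)$, and it sends $\res_d^{mq}(z_d)$ to $n_q\res_d^m(z_d)$. Therefore
\[
\cores(\kappa_{mq})=(u_qQ_q+n_qv_q)\kappa_m=P_q\,\kappa_m.
\]
The Selmer groups are stable under $R_\infty$ and under restriction, and they contain the $z_d$ by Proposition~\ref{prop:Selmer} below. So they contain the $\kappa_m$.
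\end{proof}

\section{Verifying the local conditions}\label{sec:local}

Fix $m\in\cS$. For a continuous character $\xi:\Gamma_m\to\Qb_p^\times$, put $V_\xi=V\otimes\xi^{-1}$ and $V^-_{v,\xi}=V_v^-\otimes\xi^{-1}$, and let $\xi(z_m)\in H^1(K,V_\xi)$ be the specialization of $z_m$. We say that $\xi$ has \emph{weight two} if $\xi\circ\eta$ has finite order.

\begin{lemma}\label{lem:weights}
Let $\xi$ have finite order or weight two, and let $v$ be a finite place of $K$.
\begin{enumerate}
\item If $v\nmid p$, then $H^1(K_v,V_\xi)=0$.
\item If $v\mid p$, then $H^0(K_v,V^-_{v,\xi})=0$.
\item If $v\mid p$ and $\xi$ has weight two, then $H^1_g(K_v,V^-_{v,\xi})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorems of Deligne and Carayol \cite{Car86}, the Frobenius eigenvalues on the Weil--Deligne representation of $\ad^0(V_g)$ at $v$ are Weil numbers of weight $0$ or $\pm2$. (For $v\mid p$ they are $1$ and the ratios of the roots of the Hecke polynomial.) Now $V_\xi$ is the twist of $\ad^0(V_g)$ by an algebraic Hecke character of motivic weight $-1$, so all its Frobenius eigenvalues have odd weight. In particular none is a power of $\Nm v$. This gives (2), and it gives (1) by local duality and the Euler characteristic formula.

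For (3), recall from \cite[Prop.~3.8, Cor.~3.8.4]{BK} that a de Rham representation $W$ of $G_{\Q_p}$ satisfies
\[
\dim H^1_g(\Q_p,W)=\dim D_{\rm dR}(W)/\mathrm{Fil}^0+\dim H^0(\Q_p,W)+\dim D_{\rm cris}(W^\vee(1))^{\varphi=1}.
\]
For $W=V^-_{v,\xi}$ the last two terms vanish by the previous paragraph. The first counts the positive Hodge--Tate weights. There are none, since the weights are $2-l$ if $v=\fp$, and $0$ and $1-l$ if $v=\bar\fp$.
\end{proof}

\begin{lemma}\label{lem:dR}
If $\xi$ has weight two, then the localization of $\xi(z_m)$ at any $v\mid p$ lies in $H^1_g(K_v,V_\xi)$.
\end{lemma}

\begin{proof}
Put $X=Y(m^2)$. By right exactness, $\xi(z_m)$ is obtained by specializing $\sV$ and $\Det$ at $\xi$ in Definition~\ref{def:z}. Choose $r\geq1$ with $\xi\circ\eta$ trivial on $1+p^r\Z_p$. Inside the specialization of $\sV$, let $\sB$ be the sheaf of functions which, on each triple of residue classes modulo $p^r$, are constant in $e_1$ and homogeneous polynomials of degree $l-2$ in each of $e_2$ and $e_3$. By \eqref{eq:Det}, $\xi(\Det)$ is a section of $\sB(-2)$ over the diagonal.

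The sheaf $\sB$ is lisse of finite rank. After adding full level $p^r$ structures, it becomes a direct sum of Tate twists of products of symmetric powers of the relative $H^1$ of the universal elliptic curves. Let $U\subset X^3$ be the complement of the diagonal. Then $H^3(U_{\Qb},\sB)[1/p]$ is a direct summand of a sum of Tate twists of cohomology groups of a smooth variety, namely a fibre product of universal elliptic curves over a finite \'etale cover of $U$. Such cohomology groups are de Rham at $p$ \cite{Kis}. Consider the Gysin sequence
\[
0\longrightarrow H^3(X^3_{\Qb},\sB)\longrightarrow H^3(U_{\Qb},\sB)\longrightarrow H^0(X_{\Qb},\sB(-2))\longrightarrow 0.
\]
Up to sign, the Hochschild--Serre class of the Gysin image of $\xi(\Det)$ is the coboundary of $\xi(\Det)$ in this sequence \cite[Lemmas~9.4 and~9.5]{Jan}. After inverting $p$, the corresponding extension is a subrepresentation of the middle term, so the class lies in $H^1_g$ at $p$. Finally, $\xi(z_m)$ is the image of this class under a $G_K$-equivariant map $H^3(X^3_{\Qb},\sB)\to V_\xi$.
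\end{proof}

\begin{proposition}\label{prop:Selmer}
The class $z_m$ belongs to $\Sel(K[mp^\infty],T)$.
\end{proposition}

\begin{proof}
Let $F=K[mp^r]$. For a finite place $v'\nmid p$ of $F$, Lemma~\ref{lem:weights}(1) and Shapiro's lemma give $H^1(F_{v'},V)=0$. If moreover $v'\nmid N$, then the torsion group $H^1(F_{v'},T)$ restricts to zero in the torsion-free group $\mathrm{Hom}(I_{v'},T)$, where $I_{v'}$ is the inertia group. So the conditions away from $p$ hold for every class.

Let $v\mid p$. By Shapiro's lemma, we must show that $\xi(z_m)$ vanishes in $H^1(K_v,V^-_{v,\xi})$ for every $\xi$ of finite order. After enlarging $E$, the ring $R_m[1/p]$ is a finite product of copies of the principal ideal domain $\Lambda[1/p]$. Let $T_v^-$ be the image of $T$ in $V_v^-$, and let $z$ be the image of $z_m$ in the finitely generated $R_m[1/p]$-module $H=H^1(K_v,T_v^-\otimes R_m)[1/p]$. If $f_\xi$ generates the kernel of $\xi$ on $R_m[1/p]$, we have an exact sequence
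\[
H^0(K_v,V^-_{v,\xi})\longrightarrow H\xrightarrow{\ f_\xi\ }H\longrightarrow H^1(K_v,V^-_{v,\xi}).
\]
By Lemmas~\ref{lem:weights}(3) and~\ref{lem:dR}, $z\in f_\xi H$ for every $\xi$ of weight two. Each factor of $R_m[1/p]$ has infinitely many such characters, so $z$ is torsion. If $\xi$ has finite order, then $f_\xi$ is injective on $H$ by Lemma~\ref{lem:weights}(2). It is therefore bijective on the torsion submodule, which is finite-dimensional over $E$. Hence $z\in f_\xi H$, as required.
\end{proof}

\end{document}
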